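\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\MM}{\mathbf M}
\newcommand{\Herm}{\mathbf H_d}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Conditions for Almost Everywhere Phase Retrieval]{Exact Conditions for Almost Everywhere Generalized Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

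\begin{abstract}
Hermitian matrices $A_1,\dots,A_N$ have the almost everywhere phase retrieval property if the numbers $x^*A_jx$ determine almost every $x\in\F^d$ up to a unimodular factor, where $\F=\R$ or $\C$. Huang, Rong, Wang and Xu proved this property for $N\ge d+1$ (resp.\ $2d$) generic matrices of prescribed ranks. For positive semidefinite matrices, in any number, we replace genericity by a necessary and sufficient condition: some linear combination of rank $d-1$ annihilates a regular point. This condition can be tested in randomized polynomial time, whereas the problem is coNP-hard for arbitrary Hermitian matrices. We deduce that a full spark family of $N\ge 2d$ vectors in $\C^d$ has the property unless it is equivalent to a real family or to two orthonormal bases. We also show that for $d\ge3$ the generic bounds $d+1$ and $2d$ are sharp for all prescribed ranks or nonscalar spectra, and that special families of $d$ (resp.\ $2d-1$) matrices of prescribed ranks have the property exactly when at most one rank equals one.
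\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Setup}
In crystallography, optics and quantum tomography, detectors record quadratic functions of a signal, and its phase is lost. We ask when such data determine almost every signal.

Throughout, $\F=\R$ or $\C$, $d\ge2$, and $\Herm(\F)$ is the real vector space of Hermitian matrices in $\F^{d\times d}$. A family $\A=(A_j)_{j=1}^N\in\Herm^N(\F)$ defines the measurement map
\[
\MM=\MM_\A:\F^d\to\R^N,\qquad \MM(x)=(x^*A_1x,\dots,x^*A_Nx).
\]
This is the generalized phase retrieval model of Wang and Xu \cite{WX}. Standard phase retrieval is the case $A_j=f_jf_j^*$, in which we speak of the vectors $f_j$ instead of the matrices. Fusion frames correspond to orthogonal projections, and POVMs to positive semidefinite matrices with sum $I$. We write $x\sim y$ if $y=cx$ for some $c\in\F$ with $|c|=1$.

\begin{defi}
A signal $x\in\F^d$ is \emph{recoverable} if $\MM(y)=\MM(x)$ implies $y\sim x$. The family $\A$ is \emph{phase retrievable almost everywhere (PR-ae)} if Lebesgue almost every $x$ is recoverable.
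\end{defi}

The real dimension of $\F^k/\!\sim$ is
\[
n(k):=k\quad(\F=\R),\qquad n(k):=2k-1\quad(\F=\C).
\]
We put $n:=n(d)$ and call it the \emph{critical number}. Our subject is the following pair of questions from \cite{HRWX}.
\begin{itemize}
\item \emph{Which families are PR-ae? How many matrices of a given type are needed?}
\end{itemize}

\subsection{Related Work}
Balan, Casazza and Edidin \cite{BCE} showed that $n+1$ generic vectors determine a generic signal. POVMs with $2d$ outcomes that are PR-ae were constructed in \cite{FSC,Fin}. Huang, Rong, Wang and Xu \cite{HRWX} proved that $N\ge n+1$ generic matrices, or generic projections, of prescribed ranks are PR-ae. They showed that $N\ge n$ is necessary, and gave one PR-ae family with $N=n$ over each field. Recently Xu \cite{Xu} proved that no $2d-1$ vectors in $\C^d$ are PR-ae, and noted that his proof covers $2d-1$ positive semidefinite matrices.

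These results do not decide whether a given family with $N>n$ is PR-ae. For vectors in $\R^d$ this was done by Fickus, Mixon, Nelson and Wang \cite{FMNW}; see also \cite[Theorem 5.1]{HRWX} and the survey \cite{Mix}. We know of no earlier characterization for complex vectors, for fusion frames or for POVMs.

Our criterion is modeled on rigidity theory. Connelly \cite{Con} proved that a generic bar framework with a stress matrix of the largest possible rank is globally rigid. Gortler, Healy and Thurston \cite{GHT} proved the converse, by a mod $2$ degree argument on the kernel of a stress, and obtained a randomized test. Singer and Cucuringu \cite{SC} used stresses for matrix completion. The strategy of the proof of Theorem \ref{th:criterion} below is taken from \cite{Con,GHT}.

\subsection{Our Contribution}
Let $L=L_\A$ be the real span of $A_1,\dots,A_N$. We call $\A$ \emph{positive} if $L$ is spanned by positive semidefinite matrices. This covers vectors, fusion frames, POVMs, and every family whose span contains a definite matrix. A point $x$ is \emph{regular} if $A_1x,\dots,A_Nx$ span a real vector space of dimension $n$. A \emph{stress} at $x$ is a matrix $\Omega\in L$ with $\Omega x=0$.

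\begin{theo}\label{th:criterion}
For a positive family $\A\in\Herm^N(\F)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\A$ is PR-ae.
\item[(ii)] The set of recoverable signals has positive measure.
\item[(iii)] Some regular point is recoverable.
\item[(iv)] Some regular point has a stress of rank $d-1$.
\end{itemize}
The implication {\rm(iv)}$\Rightarrow${\rm(i)} holds without positivity. Condition {\rm(iv)} defines a Zariski open subset of $\Herm^N(\F)$, and for rational input it can be tested in randomized polynomial time.
\end{theo}

When $N=n$, the only stress at a regular point is $0$, so the theorem contains the result of \cite{Xu}.

For standard phase retrieval we can be more explicit. A family of vectors in $\C^d$ is \emph{full spark} if any $d$ of them are linearly independent. We call $(f_j)$ and $(c_jBf_j)$ \emph{equivalent}, where $B$ is invertible and $c_j\in\C\setminus\{0\}$. Equivalence preserves the PR-ae property.

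\begin{theo}\label{th:spark}
A full spark family of $N\ge2d$ vectors in $\C^d$ is PR-ae if and only if it is equivalent neither to a family of real vectors nor to the union of two orthonormal bases.
\end{theo}

The second exception can occur only for $N=2d$. It is natural to ask for an efficient criterion that does not require positivity. There is none unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\begin{theo}\label{th:hard}
Over either field, deciding whether a family of Hermitian matrices with rational real and imaginary parts is PR-ae is coNP-hard, even for $N=n$. Without positivity, both {\rm(ii)}$\Rightarrow${\rm(i)} and {\rm(i)}$\Rightarrow${\rm(iv)} in Theorem \ref{th:criterion} fail.
\end{theo}

The measurement numbers can nevertheless be determined with no positivity assumption. Below, \emph{generic} means outside a semialgebraic subset of smaller dimension.

\begin{theo}\label{th:generic}
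Let each $\V_j\subset\Herm(\F)$ be either the set of all matrices of a given rank $r_j\in\{1,\dots,d\}$, or the set of all matrices with a given list of eigenvalues, not all equal.
\begin{itemize}
\item[(A)] If $N\ge n+1$, a generic $\A\in\V_1\times\dots\times\V_N$ is PR-ae.
\item[(B)] If $N\le n$ and $d\ge3$, a generic $\A\in\V_1\times\dots\times\V_N$ is not PR-ae.
\end{itemize}
\end{theo}

For ranks and for projections, (A) is \cite[Theorems 1.1 and 1.2]{HRWX}. The main new assertion is (B), which shows that those bounds are sharp in every class. The case $d=2$ is different and is settled in Remark \ref{rem:two}. Special families can save one measurement, and the next theorem says exactly when.

\begin{theo}\label{th:ranks}
Let $1\le r_1,\dots,r_N\le d$. There is a PR-ae family in $\Herm^N(\F)$ with $\rank A_j=r_j$ for all $j$ if and only if either $N\ge n+1$, or $N=n$ and at most one $r_j$ equals $1$.
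\end{theo}

Section 2 collects the basic properties of regular points and stresses. Section 3 gives three obstructions at the critical number, and shows how every family with a regular point restricts to a critical one. Section 4 contains the proofs of Theorems \ref{th:criterion} and \ref{th:hard}--\ref{th:ranks}. Section 5 treats standard phase retrieval and proves Theorem \ref{th:spark}.

\section{Preliminary Results on Regular Points and Stresses}

\subsection{Notation and known facts}
We regard $\F^d$ as a real Euclidean space with inner product $\re(x^*y)$. For $\omega\in\R^N$ put $A(\omega)=\sum_j\omega_jA_j$, and define the real linear map
\[
J(x):\R^N\to\F^d,\qquad J(x)\omega=A(\omega)x.
\]
The differential $d\MM_x(v)=(2\re(v^*A_jx))_j$ is twice the adjoint of $J(x)$. Hence
\begin{equation}\label{eq:normal}
\ker J(x)=(\range d\MM_x)^\perp .
\end{equation}
For $x\ne0$, the range of $J(x)$ lies in
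\[
W_x=\{w\in\F^d:x^*w\in\R\},
\]
which has real dimension $n$. So $d\MM_x$ always has rank at most $n$, with equality exactly at the regular points. At such a point $Lx=W_x$. In particular $x\in Lx$, and so $\MM(x)\neq0$. Nonregularity is the vanishing of minors, so the regular points form an open set which is empty or has full measure.

We use the following standard facts on semialgebraic sets \cite[Chapters 2 and 9]{BCR}. A set defined by a first order formula over $\R$ is semialgebraic. This applies to the set of recoverable signals and to the set of PR-ae families. A semialgebraic set is a finite union of connected semialgebraic analytic manifolds, and the image of such a manifold under a polynomial map has dimension equal to the maximal rank of the map on it. A semialgebraic set of dimension $m$ is locally an $m$-dimensional manifold, except along a semialgebraic subset of smaller dimension. Finally, a semialgebraic subset of $\R^m$ is null if and only if it has empty interior, if and only if its dimension is less than $m$.

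\subsection{Preliminary Results}
Part (A) of the first lemma is contained in \cite[Theorem 2.1]{HRWX}. Part (B) follows Connelly's argument \cite{Con}.

\begin{lem}\label{lem:fibre}
{\rm(A)} If there is no regular point, then almost no signal is recoverable.

{\rm(B)} If there is a regular point, then almost every $x$ has the following property: $\Omega y=0$ for every stress $\Omega$ at $x$ and every $y$ with $\MM(y)=\MM(x)$.
\end{lem}

\begin{proof}
(A) The rank of $d\MM$ takes its maximal value $m<n$ on an open set of full measure. By the rank theorem, the fiber through a point $x$ of this set contains a manifold of dimension $\dim_\R\F^d-m$. The equivalence class of $x$ has dimension at most $\dim_\R\F^d-n$.

(B) The set $Y=\MM(\F^d)$ has dimension $n$, and it is locally an $n$-dimensional manifold outside a semialgebraic set $E$ with $\dim E<n$. Every nonempty open subset of $\F^d$ contains a regular point, so its image is not contained in $E$. Thus $\MM^{-1}(E)$ is null. Let $x\notin\MM^{-1}(E)$ be regular. Then $\range d\MM_x$ is the tangent space of $Y$ at $\MM(x)$. If $\MM(y)=\MM(x)$, this tangent space contains $\range d\MM_y$. By \eqref{eq:normal}, $\ker J(x)\subseteq\ker J(y)$.
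\end{proof}

If $\A$ has a regular point, we let $\rho(\A)$ be the largest rank of a stress at any regular point. Thus $\rho(\A)\le d-1$, and condition (iv) says that equality holds. Let $\sigma_i(B)$ denote the sum of the principal $i\times i$ minors of $B$, with $\sigma_0=1$.

\begin{lem}\label{lem:poly}
Assume $N\ge n$. Let $\Gamma(x)=(\re(x^*A_iA_jx))_{i,j=1}^N$, and set
\[
T(x)=\sum_{i=0}^n(-1)^i\sigma_{n-i}(\Gamma(x))\,\Gamma(x)^i,\qquad
\Omega_\A(x,\omega)=A(T(x)\omega).
\]
If $x$ is not regular, then $\Omega_\A(x,\omega)=0$. If $x$ is regular, the matrices $\Omega_\A(x,\omega)$, $\omega\in\R^N$, are exactly the stresses at $x$. Consequently, if $\A$ has a regular point, then almost every $x$ is regular and has a stress of rank $\rho(\A)$.
\end{lem}

\begin{proof}
The matrix $\Gamma(x)$ is the Gram matrix of $J(x)$. Its eigenvalues $\lambda_1\ge\dots\ge\lambda_N\ge0$ satisfy $\lambda_i=0$ for $i>n$, so $T(x)=\prod_{i=1}^n(\lambda_iI-\Gamma(x))$. This is zero if $\lambda_n=0$. Otherwise it is $\lambda_1\cdots\lambda_n$ times the orthogonal projection onto $\ker J(x)$. This proves the first two assertions. The last one is clear if $\rho(\A)=0$. Otherwise, for a suitable fixed $\omega$, some minor of $\Omega_\A(x,\omega)$ of order $\rho(\A)$ is a nonzero polynomial in the real coordinates of $x$.
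\end{proof}

For an $\F$-subspace $K\subseteq\F^d$ with orthogonal projection $P_K$, let $B_K=P_KB|_K$ be the compression of $B$ to $K$. The next lemma produces stresses of larger rank.

\begin{lem}\label{lem:perturb}
Let $\Omega$ be a stress at a regular point $x$, and let $K=\ker\Omega$. If $B\in L$ satisfies $B_Kx=0$, then
\[
\rho(\A)\ge\rank\Omega+\rank B_K .
\]
\end{lem}

\begin{proof}
Since $Bx\in K^\perp=\range\Omega$, there is a $z$ with $Bx+\Omega z=0$. Write $\Omega=A(\omega)$ and $B=A(\beta)$. For real $t$,
\[
J(x+tz)(\omega+t\beta)=(\Omega+tB)(x+tz)=t^2Bz .
\]
For small $t$ the point $x+tz$ is regular, and the $n$ nonzero singular values of $J(x+tz)$ are bounded away from $0$. So $\omega+t\beta$ is within $O(t^2)$ of $\ker J(x+tz)$. Hence there is a stress $\Omega_t=\Omega+tB+O(t^2)$ at $x+tz$. With respect to $K^\perp\oplus K$,
\[
\Omega_t=\begin{bmatrix}\Omega_{K^\perp}+O(t)&O(t)\\ O(t)&tB_K+O(t^2)\end{bmatrix}.
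\]
The upper left block is invertible for small $t$, and its Schur complement is $t(B_K+O(t))$. Therefore $\rank\Omega_t\ge\rank\Omega+\rank B_K$ for small $t\ne0$.
\end{proof}

\section{Almost Everywhere Phase Retrieval and the Critical Number}

\subsection{Background from topology and algebraic geometry}
We need two facts on the number of preimages of a point.
\begin{itemize}
\item[(D1)] Let $f$ be a proper smooth map between manifolds of the same dimension, without boundary and with connected target. Then all regular values, including values that are not attained, have the same number of preimages modulo $2$. See \cite[\S4]{Mil} for a compact source. In general, the preimage of a transversal arc joining two regular values is a compact $1$-manifold, which has an even number of boundary points.
\item[(D2)] Let $X$ be an irreducible complex affine variety of dimension $n$, and let $\pi:X\to\C^n$ be a polynomial map with Zariski dense image. Then there are an integer $D$ and a nonzero polynomial $g$ such that $\#\pi^{-1}(b)=D$ whenever $g(b)\ne0$ \cite[Proposition 7.16]{Har}.
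\end{itemize}

From now on, $X$ is the set of complex $d\times d$ matrices of rank at most one, required to be symmetric if $\F=\R$. It is an irreducible cone of complex dimension $n$, and its Hermitian elements are the matrices $\pm xx^*$ with $x\in\F^d$. We put
\[
\pi:X\to\C^N,\qquad \pi(Q)=(\tr(A_jQ))_{j=1}^N .
\]
Then $\pi(xx^*)=\MM(x)$ and $\pi(Q^*)=\overline{\pi(Q)}$. The projective space $\PP(\F^k)$ is a compact real manifold of dimension $n(k)-1$.

\subsection{Three obstructions}
The first obstruction is the degree argument of Xu \cite{Xu}, which works over both fields.

\begin{prop}\label{prop:definite}
If $N=n$ and $A_1$ is positive definite, then no regular point is recoverable.
\end{prop}

\begin{proof}
Define $f:\PP(\F^d)\to\R^{n-1}$ by $f([y])=(y^*A_jy/y^*A_1y)_{j=2}^n$. If $x\neq 0$ is recoverable, then $[x]$ is the only preimage of $f([x])$. If $x$ is also regular, then $d\MM_x$ is onto, and hence so is $df_{[x]}$. We obtain a regular value with one preimage. A point outside the compact image of $f$ has none. This contradicts (D1).
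\end{proof}

For a conclusion almost everywhere, two semidefinite matrices are enough.

\begin{prop}\label{prop:two}
If $N=n$ and $L$ contains two linearly independent positive semidefinite matrices, then almost no signal is recoverable.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fibre}(A) we may assume that there is a regular point. Then $\A$ is a basis of $L$, and after a change of basis $A_1$ and $A_2$ are positive semidefinite. Also $\pi(X)$ contains an open subset of $\R^n$, so (D2) applies.

For $b\in\R^n$, let $\nu(b)$ be the number of equivalence classes in $\MM^{-1}(b)$. The involution $Q\mapsto Q^*$ acts on $\pi^{-1}(b)$. Counting its fixed points gives
\begin{equation}\label{eq:parity}
\nu(b)+\nu(-b)\equiv D\pmod 2\qquad\text{if } b\ne0,\ g(b)\ne0 .
\end{equation}
Choose such a $b$ with $b_1>0>b_2$. Then $\nu(b)=\nu(-b)=0$, so $D$ is even.

The polynomial $g\circ\MM$ is nonzero. So for almost every $x$, the vector $b=\MM(x)$ satisfies $b_1>0$ and $g(b)\neq0$. Then $\nu(-b)=0$, and \eqref{eq:parity} shows that $\nu(b)$ is even. Hence $x$ is not recoverable.
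\end{proof}

The third obstruction involves no sign condition.

\begin{prop}\label{prop:finite}
If $N=n$, $d\ge3$ and $\pi^{-1}(0)=\{0\}$, then $\A$ is not PR-ae.
\end{prop}

\begin{proof}
By homogeneity, $\|\pi(Q)\|\ge c\|Q\|$ on $X$ for some $c>0$. So the fibers of $\pi$ are compact complex affine varieties, and hence finite. It follows that
\[
f:\PP(\F^d)\to S^{n-1},\qquad f([x])=\MM(x)/\|\MM(x)\|,
\]
is a smooth map with finite fibers. Since $d\MM_x(x)=2\MM(x)$, the differential $df_{[x]}$ is invertible exactly when $x$ is regular.

Suppose that $\A$ is PR-ae. By Lemma \ref{lem:fibre}(A), the regular points are dense. No two distinct regular points of $f$ have the same image, since the inverse function theorem would then give an open set of signals that are not recoverable. So each regular value has at most one preimage.

We claim that $f$ is injective. Suppose that $f(p_1)=f(p_2)=b$ with $p_1\ne p_2$. Choose disjoint closed coordinate balls $D_i$ centered at $p_i$, each containing no other point of $f^{-1}(b)$. Let $U$ be a connected open neighborhood of $b$ which misses $f(\partial D_1\cup\partial D_2)$, and let $U_i=D_i\cap f^{-1}(U)$. Then $U_i$ is open and nonempty, and $f:U_i\to U$ is proper. Since $U_i$ contains regular points, $f(U_i)$ has nonempty interior. By Sard's theorem it contains a regular value of $f$, and this value has exactly one preimage in $U_i$. By (D1), every regular value of $f$ in $U$ has a preimage in $U_i$. As this holds for $i=1,2$, we have a contradiction.

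By invariance of domain, the image of the injective map $f$ is open. It is also compact, so $f$ is a homeomorphism. But for $d\ge3$ the space $\PP(\R^d)$ is not simply connected, while $S^{d-1}$ is. Likewise $H_2(\PP(\C^d))\ne0=H_2(S^{2d-2})$.
\end{proof}

\subsection{Restriction to the kernel of a stress}
On the kernel of a stress of maximal rank, exactly the critical number of measurements remain independent. This is a form of the classical linearity of contact loci used in \cite{GHT}. Here it follows directly from Lemma \ref{lem:perturb}.

\begin{prop}\label{prop:restrict}
Let $\Omega$ be a stress of rank $\rho(\A)$ at a regular point $x$, and put $K=\ker\Omega$ and $k=\dim_\F K$. Then $L_K=\{B_K:B\in L\}$ has dimension $n(k)$, and $x\in K$ is a regular point for any basis of $L_K$.
\end{prop}

\begin{proof}
The map $L_K\to K$, $B_K\mapsto B_Kx$, is injective by Lemma \ref{lem:perturb}. Its image is $P_KLx=P_KW_x$. Since $x\in K$, this equals $K\cap W_x$, which has real dimension $n(k)$.
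\end{proof}

\section{Proofs of Main Results}

We begin with the criterion.

\begin{proof}[\bf Proof of Theorem \ref{th:criterion}]
(iv)$\Rightarrow$(i). By Lemma \ref{lem:poly}, almost every $x$ is regular and has a stress with kernel $\F x$. By Lemma \ref{lem:fibre}(B), for almost every such $x$ the equation $\MM(y)=\MM(x)$ forces $y=cx$. Since $\MM(x)\ne0$, we get $|c|=1$. Positivity has not been used.

(i)$\Rightarrow$(ii) is trivial. If (ii) holds, then by Lemma \ref{lem:fibre}(A) regular points exist. They then have full measure, which gives (iii).

(iii)$\Rightarrow$(iv). Let $x_0$ be regular and recoverable. Let $B$ be the sum of a basis of $L$ consisting of positive semidefinite matrices. If $Bz=0$ with $z\neq0$, then $A_jz=0$ for all $j$. All $A_jx_0$ then lie in $\{w:z^*w=0\}$, which has real dimension $n-1$. This is impossible, so $B$ is positive definite.

We first show that all signals near $x_0$ are recoverable. Otherwise there are $x_m\to x_0$ and $y_m\not\sim x_m$ with $\MM(y_m)=\MM(x_m)$. The sequence $y_m$ is bounded because $y_m^*By_m=x_m^*Bx_m$, and each of its limit points is equivalent to $x_0$. After passing to a subsequence and changing the phase, $y_m\to x_0$. So $u_m=(x_m+y_m)/2$ is regular for large $m$, and
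\[
d\MM_{u_m}(x_m-y_m)=\MM(x_m)-\MM(y_m)=0 .
\]
The kernel of $d\MM_{u_m}$ is $0$ if $\F=\R$ and $i\R u_m$ if $\F=\C$. Thus $x_m=y_m$, or $x_m=(1+ic)u_m$ and $y_m=(1-ic)u_m$ with $c\in\R$. In both cases $x_m\sim y_m$, a contradiction.

By Lemma \ref{lem:poly}, we can now choose a recoverable regular point $x$ with a stress $\Omega$ of rank $\rho(\A)$. Suppose that $K=\ker\Omega$ has dimension $k\ge2$. By Proposition \ref{prop:restrict}, $L_K$ has a basis of $n(k)$ elements for which $x$ is regular. We may take the positive definite operator $B_K$ as its first element. The measurements of $y\in K$ by this basis determine $\MM(y)$, so $x$ is also recoverable for this basis. This contradicts Proposition \ref{prop:definite}, applied in $K$. Hence $k=1$, which is (iv).

It remains to prove the last two assertions. If $N<n$, then (iv) never holds. If $N\ge n$, set
\[
\Phi_\A(x,\omega)=\sigma_{d-1}(\Omega_\A(x,\omega)).
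\]
The Hermitian matrix $\Omega_\A(x,\omega)$ is always singular, so it has rank $d-1$ exactly when $\Phi_\A(x,\omega)\ne0$. By Lemma \ref{lem:poly}, (iv) holds if and only if $\Phi_\A$ is not the zero polynomial. The coefficients of $\Phi_\A$ are polynomials in the real coordinates of $\A$, so the condition is Zariski open.

The degree of $\Phi_\A$ in the real coordinates of $(x,\omega)$ is at most $\delta=(d-1)(2n+1)$. Choose these coordinates independently and uniformly from $\{1,\dots,2\delta\}$. By the Schwartz--Zippel lemma \cite{Sch}, a nonzero $\Phi_\A$ takes a nonzero value with probability at least $1/2$. The value is computed exactly in polynomial time from matrix products and two characteristic polynomials.
\end{proof}

We next show what happens without positivity. A real symmetric matrix $C$ is \emph{copositive} if $\beta^TC\beta\ge0$ for every $\beta$ with nonnegative entries. Murty and Kabadi \cite{MK} proved that deciding whether an integer matrix is copositive is coNP-complete.

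\begin{proof}[\bf Proof of Theorem \ref{th:hard}]
Let $C$ be a symmetric $m\times m$ integer matrix and let $d=3m+2$. Write $x=(t,s,u,v,w)$ with $t,s\in\F$ and $u,v,w\in\F^m$. Consider the measurements
\begin{gather*}
a=\bar ts,\qquad h=|t|^2-\re\sum_i\bar v_iw_i,\\
b_i=\bar tv_i,\qquad c_i=\bar su_i-\sum_jC_{ij}|v_j|^2,\qquad e_i=\bar sw_i-\bar u_iv_i\qquad(1\le i\le m).
\end{gather*}
If $\F=\C$, we split $a,b_i,c_i,e_i$ into real and imaginary parts. Over either field this gives exactly $n$ Hermitian forms with rational coefficients. We show that they are PR-ae if and only if $C$ is copositive.

Fix values of the measurements with $a\ne0$, and put $\beta_i=|b_i|^2$. Every class of solutions has a unique representative with $t>0$. The equations other than the one for $h$ are then equivalent to
\begin{gather*}
s=\frac at,\qquad v_i=\frac{b_i}t,\qquad u_i=\frac t{\bar a}\Bigl(c_i+\frac{(C\beta)_i}{t^2}\Bigr),\\
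w_i=\frac t{\bar a}\Bigl(e_i+\frac{b_i\bar c_i}{a}+\frac{b_i(C\beta)_i}{at^2}\Bigr).
\end{gather*}
Put
\[
\gamma=\re\sum_i\frac{\bar b_i}{\bar a}\Bigl(e_i+\frac{b_i\bar c_i}{a}\Bigr),\qquad \kappa=\frac{\beta^TC\beta}{|a|^2}.
\]
The remaining equation becomes $h=t^2-\gamma-\kappa/t^2$. So the classes of solutions correspond bijectively to the positive roots $\tau=t^2$ of
\[
\tau^2-(h+\gamma)\tau-\kappa=0 .
\]

If $\kappa\ge0$, there is at most one positive root. Hence, for copositive $C$, every $x$ with $ts\ne0$ is recoverable. If $C$ is not copositive, the conditions $a\ne0$, $\kappa<0$ and $h+\gamma>2\sqrt{-\kappa}$ define a nonempty open set of measurement values with two positive roots. Its preimage is a nonempty open set of signals that are not recoverable. This proves the hardness.

For $C=\diag(1,-1)$, the signals with $a\neq0$ and $\kappa>0$ form a nonempty open set, so (ii) holds and (i) fails. For $C=I$, (i) holds, while (iv) fails because $N=n$.
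\end{proof}

We turn to the measurement numbers. Part (A) of Theorem \ref{th:generic} is a dimension count of a familiar kind, as in \cite{BCE,DG}.

\begin{proof}[\bf Proof of Theorem \ref{th:generic}]
Each $\V_j$ is a semialgebraic analytic manifold. It is connected if the eigenvalues are prescribed, and its components are given by the signature if the rank is prescribed. Each component is invariant under unitary (for $\F=\R$, orthogonal) conjugation and contains a nonscalar matrix. Since the set of PR-ae families is semialgebraic, it suffices to prove both assertions for almost every $\A$.

Let $Q$ be a nonscalar complex matrix, symmetric if $\F=\R$. We claim that
\begin{equation}\label{eq:nonzero}
\tr(AQ)\ne0\quad\text{for almost every }A\in\V_j .
\end{equation}
Otherwise, by analyticity, $\tr(AQ)=0$ on a whole component. Take a matrix in this component with eigenvalues $\lambda\neq\mu$. For any orthonormal $u,v\in\F^d$, it has two conjugates that differ by $(\lambda-\mu)(uu^*-vv^*)$. These differences span the traceless matrices in $\Herm(\F)$, so $Q$ is scalar. This proves \eqref{eq:nonzero}.

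(A) Fix $x$, and define
\[
Y_0=\{yy^*:y\not\sim x\},\qquad Y_j=\{Z\in Y_{j-1}:\tr(A_j(Z-xx^*))=0\}.
\]
Then $\dim Y_0=n$. For $Z\in Y_0$, the nonzero matrix $Z-xx^*$ has at most one eigenvalue of each sign, so it is not scalar. Given $A_1,\dots,A_{j-1}$, write $Y_{j-1}$ as a finite union of connected analytic manifolds and apply \eqref{eq:nonzero} at one point of each. For almost every $A_j$, this gives $\dim Y_j<\dim Y_{j-1}$ unless $Y_{j-1}$ is empty. So $Y_{n+1}=\emptyset$ for almost every $\A$, and then $x$ is recoverable. Fubini's theorem in $(x,\A)$ gives (A).

(B) If $N<n$, Lemma \ref{lem:fibre}(A) applies. Let $N=n$. Put $X_0=\PP(X)$, a complex projective variety of dimension $n-1$, and
\[
X_j=\{[Q]\in X_{j-1}:\tr(A_jQ)=0\}.
\]
A matrix of rank one is not scalar, so we may apply \eqref{eq:nonzero} at one point of each irreducible component of $X_{j-1}$. For almost every $A_j$ the complex dimension drops, unless $X_{j-1}$ is empty. Hence $X_n=\emptyset$ for almost every $\A$, and Proposition \ref{prop:finite} applies.
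\end{proof}

\begin{remark}\label{rem:two}
For $d=2$ and $N=n$, a family is PR-ae if and only if it is linearly independent and $L$ contains no definite matrix. Necessity follows from Lemma \ref{lem:fibre}(A) and Theorem \ref{th:criterion}. Conversely, such an $L$ is the orthogonal complement of a nonzero semidefinite matrix $Q$, and $\MM(x)=\MM(y)$ means $xx^*-yy^*\in\R Q$. Since $\det(xx^*-yy^*)=-|\det(x,y)|^2$, the vectors $x$ and $y$ are then dependent. So $x$ is recoverable whenever $xx^*\notin\R Q$. In particular, $n$ generic matrices with eigenvalues $1,-1$ are PR-ae, and Theorem \ref{th:generic}(B) needs $d\ge3$.
\end{remark}

The construction in the next proof extends the triangular examples of \cite[Theorems 1.3 and 1.4]{HRWX}.

\begin{proof}[\bf Proof of Theorem \ref{th:ranks}]
The cases $N>n$ and $N<n$ follow from Theorem \ref{th:generic}(A) and Lemma \ref{lem:fibre}(A). Let $N=n$. A PR-ae family has a regular point, so it is linearly independent. A Hermitian matrix of rank one is positive semidefinite up to sign. By Proposition \ref{prop:two}, at most one $r_j$ equals $1$.

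Conversely, assume $r_1\le\dots\le r_n$ and $r_2\ge2$. Define the nondecreasing sequence $\ell_1,\dots,\ell_n$ to be $1,2,3,\dots,d$ if $\F=\R$, and $1,2,2,3,3,\dots,d,d$ if $\F=\C$. Let $\varepsilon_j=i$ if $\F=\C$ and $j$ is odd, and $\varepsilon_j=1$ otherwise. With $s_j=\min(r_j,\ell_j)$, define Hermitian matrices $B_j$ by
\[
x^*B_1x=|x_1|^2,\qquad x^*B_jx=\re(\varepsilon_j\bar x_1x_{\ell_j})+\sum_{p=2}^{s_j-1}|x_p|^2\quad(j\ge2).
\]
Then $B_j$ has rank $s_j$ and involves only the first $\ell_j$ coordinates. If $x_1\ne0$, we normalize $x_1>0$, and these measurements determine $x_1,x_2,\dots,x_d$ in turn. So $(B_j)$ is PR-ae.

If $r_j\le\ell_j$, put $A_j=B_j$. If $r_j>\ell_j$, choose $j'$ with $\ell_{j'}=r_j$. Then $j'>j$, so $r_{j'}\ge r_j$ and $s_{j'}=r_j$. Thus $B_{j'}$ is nondegenerate on the first $r_j$ coordinates, and $A_j=B_j+cB_{j'}$ has rank $r_j$ for large real $c$. The passage from $(B_j)$ to $(A_j)$ is unitriangular. So the two families have the same span, and $(A_j)$ is PR-ae.
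\end{proof}

\section{Almost Everywhere Standard Phase Retrieval with Full Spark}

In this section $\F=\C$, $A_j=f_jf_j^*$, and $F=(f_j)_{j=1}^N$ is full spark with $N\ge2d$. We call $F$ \emph{nonreal} if it is not equivalent to a family of real vectors. Let
\[
V=\{(f_j^*x)_{j=1}^N:x\in\C^d\}\subset\C^N .
\]
A nonzero vector of $V$, or of its conjugate $\overline V$, has at most $d-1$ zero entries. We write $\circ$ for the entrywise product.

Up to equivalence, $f_1,\dots,f_d$ is the standard basis $e_1,\dots,e_d$. Then $V=\{(x,Gx)\}$, where the matrix $G$ has rows $f_{d+1}^*,\dots,f_N^*$ and no zero entry. The equivalences that preserve this normalization rescale the rows and columns of $G$. So they preserve the \emph{cross ratios}
\[
\frac{G_{pj}G_{qk}}{G_{pk}G_{qj}} .
\]
If all cross ratios are real, then scaling the first row and column of $G$ to ones makes $G$ real. Hence $F$ is nonreal exactly when some cross ratio is not real. In that case it has a nonreal subfamily of $d+2$ vectors.

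The proof of (B) below is a special case of the description of Schur products of minimal dimension by Mirandola and Z\'emor \cite{MZ}. We give a direct argument.

\begin{lem}\label{lem:subframe}
{\rm(A)} If $N=2d$ and the $A_j$ are linearly dependent, then $F$ is equivalent to the union of two orthonormal bases.

{\rm(B)} If $N\ge2d+1$ and $F$ is nonreal, then $F$ has a nonreal subfamily of $2d$ vectors whose matrices $A_j$ are linearly independent.
\end{lem}

\begin{proof}
Write a nontrivial real relation $\sum_j\omega_jA_j=0$ as
\[
S:=\sum_{\omega_j>0}\omega_jf_jf_j^*=\sum_{\omega_j<0}|\omega_j|f_jf_j^* .
\]
The vectors on either side span the nonzero space $\range S$. By full spark, each side has at least $d$ terms. In particular, any $2d-1$ of the $A_j$ are independent.

(A) Each side has exactly $d$ terms, so the vectors $|\omega_j|^{1/2}S^{-1/2}f_j$ form two orthonormal bases.

(B) Fix a nonreal subfamily of $d+2$ vectors. Its matrices are independent. For $d\ge3$ this holds because $d+2\le2d-1$. For $d=2$ the subfamily is equivalent to $(1,0),(0,1),(1,1),(1,c)$ with $c\notin\R$, whose matrices form a basis of $\mathbf H_2(\C)$. If $\dim L\ge2d$, we extend this subfamily and are done.

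Suppose that $\dim L=2d-1$. Discarding vectors outside the fixed subfamily, we may assume $N=2d+1$. The relations then form a real plane, in which every nonzero vector has at most one zero entry. So this plane has a basis $\omega,\ t\circ\omega$, where $\omega$ has no zero entry and $t\in\R^N$ has distinct entries. These two relations say that $V$ and $t\circ V$ are orthogonal to $\omega\circ V$. Hence $\dim(V+t\circ V)\le d+1$, and $V'=\{v\in V:t\circ v\in V\}$ has codimension at most one in $V$.

Impose on $g\in V$ the $d-1$ successive linear conditions $t^k\circ g\in V'$, $0\le k\le d-2$, where powers are taken entrywise. We obtain $g\ne0$ with $g,\ t\circ g,\dots,t^{d-1}\circ g\in V$. These vectors are independent, since $g$ has at least $d$ nonzero entries and the $t_j$ are distinct. So they form a basis of $V$, and $F$ is equivalent to the real family $(1,t_j,\dots,t_j^{d-1})_j$. This is a contradiction.
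\end{proof}

\begin{lem}\label{lem:hyperplane}
If $N=2d$ and the $A_j$ are linearly independent, then the hyperplane $H=\{x:f_1^*x=0\}$ contains a regular point.
\end{lem}

\begin{proof}
Normalize $F$ as above. For $z=(x,Gx)$, the range of $d\MM_x$ is $\{\bar z\circ v+z\circ\bar v:v\in V\}$. Its complex span is $\bar z\circ V+z\circ\overline V$. Suppose that $H$ contains no regular point. Then
\begin{equation}\label{eq:deficient}
\dim\bigl(y\circ V+z\circ\overline V\bigr)\le2d-2\quad\text{for all } z\in V,\ y\in\overline V\text{ with }z_1=y_1=0 .
\end{equation}
Indeed, this holds for $y=\bar z$. It is expressed by the vanishing of complex polynomials in $(z,y)$, and such a polynomial is zero if it vanishes whenever $y=\bar z$.

The matrix $G$ is invertible. Put $G'=(G^*)^{-1}$, and consider the bases
\[
v^k=(e_k,Ge_k)\ \text{ of } V,\qquad w^p=(\overline G^{-1}e_p,e_p)\ \text{ of }\overline V .
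\]
For $k\le d$ the $k$th entry of $w^p$ is $G'_{pk}$. It is nonzero, because $w^p$ already has $d-1$ zeros among its last $d$ entries. Fix $2\le j\le d$ and distinct $p,q\in\{1,\dots,d\}$, and set
\begin{gather*}
z=v^j,\qquad y=G'_{q1}w^p-G'_{p1}w^q,\\
S_1=\{2,\dots,d\}\setminus\{j\},\qquad S_2=\{d+1,\dots,2d\}\setminus\{d+p,d+q\}.
\end{gather*}
The zero set of $z$ is $\{1\}\cup S_1$, and that of $y$ is $\{1\}\cup S_2$; there can be no further zeros, as each of these sets has $d-1$ elements. By full spark, $y\circ V$ projects onto $\C^{S_1}$, and it vanishes on $S_2$. Likewise $z\circ\overline V$ projects onto $\C^{S_2}$ and vanishes on $S_1$. So the space in \eqref{eq:deficient} projects onto $\C^{S_1\cup S_2}$, which has dimension $2d-4$.

The kernel of this projection therefore has dimension at most $2$. It contains $y\circ v^1$, $z\circ w^p$ and $z\circ w^q$. Reading off their entries at $j$, $d+p$ and $d+q$, we get
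\[
\det\begin{bmatrix}
0&G'_{q1}G_{p1}&-G'_{p1}G_{q1}\\
G'_{pj}&G_{pj}&0\\
G'_{qj}&0&G_{qj}
\end{bmatrix}=0 .
\]
In terms of $R_{pk}=G'_{pk}/G_{pk}$, this says $R_{q1}R_{pj}=R_{p1}R_{qj}$. As $j,p,q$ are arbitrary, $R_{pk}=\alpha_p\beta_k$ for some nonzero $\alpha_p,\beta_k\in\C$. Thus $(G^*)^{-1}=\diag(\alpha)G\diag(\beta)$, and
\[
\sum_{p=1}^d\alpha_pA_{d+p}=G^*\diag(\alpha)G=\diag(\beta)^{-1}=\sum_{k=1}^d\beta_k^{-1}A_k .
\]
This is impossible, since Hermitian matrices that are independent over $\R$ are independent over $\C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:spark}]
For real vectors we have $\MM(\bar x)=\MM(x)$, and $\bar x\not\sim x$ for almost every $x$. For two orthonormal bases we have $\dim L\le2d-1$, so no regular point has a nonzero stress, and Theorem \ref{th:criterion} applies. Hence neither family is PR-ae.

Adding vectors preserves the PR-ae property. So by Lemma \ref{lem:subframe}, the converse reduces to the following statement: \emph{a nonreal full spark family of $2d$ vectors in $\C^d$ with independent matrices $A_j$ is PR-ae.} We prove this by induction on $d$. For $d=2$, the four matrices span $\mathbf H_2(\C)$, so the measurements determine $xx^*$.

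Let $d\ge3$, and normalize $F$ as above. Some cross ratio of $G$ is not real. After permuting $f_1,\dots,f_d$, it does not involve the first column. Let $H=\{x:x_1=0\}$. The projections of $f_2,\dots,f_{2d}$ to $H$ form a full spark family of $2(d-1)+1$ vectors, and their matrices span $L_H=\{B_H:B\in L\}$. This family is nonreal, since it corresponds to $G$ with its first column deleted. By Lemma \ref{lem:subframe}(B) and the induction hypothesis, it is PR-ae in $H$.

By Theorem \ref{th:criterion} and Lemma \ref{lem:poly}, applied in $H$, for almost every $x\in H$ there is a $B\in L$ with $B_Hx=0$ and $\rank B_H=d-2$. By Lemma \ref{lem:hyperplane}, the points of $H$ that are not regular for $F$ form a proper real algebraic subset of $H$. So we may choose such an $x$ to be regular for $F$. Now $A_1=e_1e_1^*$ is a stress at $x$ with kernel $H$, and Lemma \ref{lem:perturb} gives
\[
\rho(\A)\ge1+(d-2)=d-1 .
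\]
By Theorem \ref{th:criterion}, $F$ is PR-ae.
\end{proof}

For complex vectors that are not full spark, Theorem \ref{th:criterion} still decides the PR-ae property, but we do not have an explicit list of the families that fail it.

\begin{thebibliography}{99}

\bibitem{BCE} R. Balan, P. Casazza and D. Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. 20 (2006), 345--356.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Con} R. Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{DG} N. Dym and S. J. Gortler, \emph{Low dimensional invariant embeddings for universal geometric learning}, arXiv:2205.02956.

\bibitem{FMNW} M. Fickus, D. G. Mixon, A. A. Nelson and Y. Wang, \emph{Phase retrieval from very few measurements}, Linear Algebra Appl. 449 (2014), 475--499.

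\bibitem{Fin} J. Finkelstein, \emph{Pure-state informationally complete and ``really'' complete measurements}, Phys. Rev. A 70 (2004), 052107.

\bibitem{FSC} S. T. Flammia, A. Silberfarb and C. M. Caves, \emph{Minimal informationally complete measurements for pure states}, Found. Phys. 35 (2005), 1985--2006.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem{Har} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{HRWX} M. Huang, Y. Rong, Y. Wang and Z. Xu, \emph{Almost everywhere generalized phase retrieval}, Appl. Comput. Harmon. Anal. 50 (2021), 16--33; arXiv:1909.08874.

\bibitem{Mil} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, Princeton University Press, 1997.

\bibitem{MZ} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

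\bibitem{Mix} D. G. Mixon, \emph{Phase transitions in phase retrieval}, arXiv:1403.1458.

\bibitem{MK} K. G. Murty and S. N. Kabadi, \emph{Some NP-complete problems in quadratic and nonlinear programming}, Math. Programming 39 (1987), 117--129.

\bibitem{Sch} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM 27 (1980), 701--717.

\bibitem{SC} A. Singer and M. Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM J. Matrix Anal. Appl. 31 (2010), 1621--1641.

\bibitem{WX} Y. Wang and Z. Xu, \emph{Generalized phase retrieval: measurement number, matrix recovery and beyond}, Appl. Comput. Harmon. Anal. 47 (2019), 423--446.

\bibitem{Xu} Z. Xu, \emph{The minimum number of measurements for almost-everywhere complex phase retrieval}, arXiv:2608.15003 (2026).

\end{thebibliography}

\end{document}
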